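\documentclass[reqno,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\NC}{\mathcal{N}^{\mathbb{C}}}
\newcommand{\Ne}{\mathcal{N}^{e}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Planes on real and complex hypersurfaces]{Planes on real and complex hypersurfaces and two conjectures of Finashin and Kharlamov}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2015, Finashin and Kharlamov gave a lower bound for the number of real $3$-planes on a generic real hypersurface of odd degree. They conjectured that it is, on the logarithmic scale, the square root of the number of complex $3$-planes. They also conjectured the growth of the number of complex planes of any dimension, and they left the real planes of higher dimension open. We prove both conjectures by means of an asymptotic formula for the complex count. We then show that the square root law holds for real $5$-planes and $7$-planes as well. In contrast to the case of $3$-planes, the relevant integral oscillates, and for $5$-planes its integrand vanishes to high order at the expected saddle point. For planes of higher odd dimension we obtain the same growth after imposing a negligible number of incidence conditions. This determines asymptotically how many variables force a real form of large odd degree to vanish on a subspace of given even dimension.
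\end{abstract}

\maketitle

\section{Introduction}

A \emph{$(k-1)$-plane} on a projective hypersurface $\{f=0\}$ is the projectivization of a $k$-dimensional subspace on which the form $f$ vanishes identically. If $f$ has degree $d$ and $k+m$ variables, then the subspace depends on $km$ parameters, while the vanishing amounts to
$$
N=\binom{d+k-1}{k-1}
$$
equations. In case $N=km$, a generic complex hypersurface contains a finite number $\NC_{d,k}$ of such planes, see Debarre and Manivel \cite{DM98}. The best known instance is $\NC_{3,2}=27$, the number of lines on a cubic surface. For lines in general, Zagier \cite[Appendix]{GM08} found a complete asymptotic expansion, which starts with $\NC_{d,2}\sim\sqrt{27/\pi}\,d^{\,d-1/2}$.

If $f$ is real, then the number of real planes depends on $f$. For instance, the surface
$$
x_0^3+x_1^3+x_2^3+x_3^3=0
$$
contains only three real lines, whereas all $27$ lines are real on other cubic surfaces. However, if $d$ is odd and $k$ is even, the real planes can be counted with signs in such a way that the total is independent of $f$. This total is the Euler number of the $d$-th symmetric power of the dual tautological bundle on the real Grassmannian, and we denote its absolute value by $\Ne_{d,k}$. A generic real hypersurface thus contains at least $\Ne_{d,k}$ real planes. Finashin and Kharlamov \cite{FK13} and Okonek and Teleman \cite{OT14} showed that $\Ne_{d,2}=d!!$, which is roughly the square root of $\NC_{d,2}$. Subsequently, Finashin and Kharlamov \cite{FK15} proved that
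\begin{equation}\label{threeplanes}
\log\Ne_{d,4}=\frac1{12}d^3\log d+O(d^3),
\end{equation}
and they put forward the following. Here and in the next two theorems, $k$ is fixed and $d$ tends to infinity through the values for which $k$ divides $N$. These values include all $d\equiv-1 \pmod{k!}$.

\begin{conjecture}[{\cite[Sections 1.1 and 2.6]{FK15}}]\label{conj}
\mbox{}
\begin{enumerate}
\item For every $k$, we have $\log\NC_{d,k}\sim\frac{1}{(k-1)!}d^{k-1}\log d$.
\item For odd $d$, we have $\log\Ne_{d,4}\sim\frac12\log\NC_{d,4}$.
\end{enumerate}
\end{conjecture}

They established the upper bound in the first part. For even $k\ge6$, they expressed $\Ne_{d,k}$ as an integral over a torus, but obtained no lower bound. To our knowledge, it was not even known for any such $k$ that $\Ne_{d,k}\ne0$ for infinitely many $d$.

Our first theorem extends the leading term of Zagier's formula to planes of any dimension.

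\begin{theorem}\label{complex}
For every $k\ge2$,
$$
\NC_{d,k}\sim\frac{\sqrt{k}\,\prod_{j=1}^{k-1}j!}{(2\pi)^{(k-1)/2}}\left(\frac{k+1}{N}\right)^{(k^2-1)/2}d^{N}.
$$
In particular, by \eqref{threeplanes}, both parts of Conjecture~\ref{conj} are true.
\end{theorem}

The proof is short. Most of our effort goes into the real count, which is governed by the constants
\begin{equation}\label{kappa}
\kappa_r=\frac12\int_0^1\left(1-\frac{(1+\rho)(1-\rho)^{2r-1}}{1-\rho^{2r}}\right)\frac{d\rho}{\rho}-\sum_{j=1}^{2r-1}\frac1j .
\end{equation}
For instance, $\kappa_3=\frac{7\pi}{12\sqrt3}-\frac{137}{60}$ and $\kappa_4=\frac{(10\sqrt2-11)\pi}{8}-\frac{363}{140}$.

\begin{theorem}\label{real}
Let $k=2r$ with $r\in\{3,4\}$, and let $d$ be odd. Then $\Ne_{d,k}\neq0$ for all large $d$, and
$$
\log\Ne_{d,k}=\frac N2\bigl(\log d+\kappa_r+o(1)\bigr).
$$
In particular, $\log\Ne_{d,k}\sim\frac12\log\NC_{d,k}$ for $5$-planes and for $7$-planes.
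\end{theorem}

We are not able to prove this for $r\ge5$, but we can come close in the following sense. The Euler class has an expansion in real Schubert classes. These are indexed by the partitions $\lambda=(\lambda_1\ge\dots\ge\lambda_r\ge0)$ of $N/2$ whose parts have equal parity. The coefficient $\chi_d(\lambda)$, which is defined in \eqref{expansion}, is a signed count of the planes that are subject to an incidence condition of codimension $2r\lambda_1-N$ in the Grassmannian $G_{2r}(\R^{2r+\lambda_1})$. The number $\Ne_{d,2r}$ corresponds to $\lambda=(m,\dots,m)$.

\begin{theorem}\label{general}
Let $k=2r$ with $r\ge3$, and let $d$ tend to infinity through the odd integers. There are partitions $\lambda=\lambda(d)$ with
$$
2r\lambda_1-N=o(N)\qquad\text{and}\qquad\log|\chi_d(\lambda)|=\frac N2\bigl(\log d+\kappa_r+o(1)\bigr).
$$
Consequently, the least number of variables for which every real form of degree $d$ vanishes on a $k$-dimensional real subspace is asymptotic to $N/k$.
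\end{theorem}

Sufficient conditions for the existence of such subspaces were given by Debarre and Manivel \cite{DM00}, and by Dol'nikov and Karasev \cite{DK11}, who showed that $N+k$ variables are enough.

We proceed in the following order. Theorem~\ref{complex} is proved in Section~\ref{sec:complex}, independently of everything else. Then we recall the integral formula for $\Ne_{d,2r}$, and we show that the exponential growth rate of its integrand is largest at the regular polygons. This is already sufficient for Theorem~\ref{general}. For Theorem~\ref{real} we have to exclude cancellation, and the difficulty is that the zeros of the integrand accumulate everywhere as $d$ grows. In Section~\ref{sec:local}, we find a complex line through the regular polygon along which they do no harm, and in Section~\ref{sec:contour} we move the contour towards this line. The two theorems are derived in Sections~\ref{sec:real} and~\ref{sec:general}, and the last section explains what is missing for $r\ge5$. Throughout, $c$ and $C$ denote positive constants that do not depend on $d$.

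\section{Proof of Theorem \texorpdfstring{\ref{complex}}{1.2}}\label{sec:complex}

Let $T^k=\{z\in\C^k:|z_1|=\dots=|z_k|=1\}$, equipped with the Haar probability measure $dz$, and let $\langle b,z\rangle=\sum_j b_jz_j$. According to \cite[Section 2.4]{FK15},
\begin{equation}\label{complexint}
\NC_{d,k}=\frac1{k!}\int_{T^k}\frac{\prod_b\langle b,z\rangle}{(z_1\cdots z_k)^m}\prod_{i<j}|z_i-z_j|^2\,dz,
\end{equation}
where $b$ ranges over the $N$ vectors of $k$ non-negative integers with sum $d$. We treat this integral as in the proof of the local central limit theorem.

The integrand is invariant under simultaneous rotation. Hence we may set $z_j=e^{i\theta_j}$ with $\theta_k=0$ and integrate over $[-\pi,\pi]^{k-1}$. Write $\theta_{ij}=\theta_i-\theta_j$ and $p=b/d$. For $i\neq j$, we have $\sum_b b_ib_j=\binom{d+k-1}{k+1}$, and so
$$
\sum_b p_j=m,\qquad\sum_bp_ip_j=\frac{\sigma^2}{k},\qquad\text{where }\sigma^2=\frac{N(d-1)}{d(k+1)}.
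$$
Uniformly in $p$, we have $\log\langle p,z\rangle=i\sum_jp_j\theta_j-\frac12\sum_{i<j}p_ip_j\theta_{ij}^2+O(|\theta|^3)$ near $\theta=0$. Therefore
$$
\frac{\prod_b\langle p,z\rangle}{(z_1\cdots z_k)^m}=\exp\Bigl(-\frac{\sigma^2}{2k}\sum_{i<j}\theta_{ij}^2+O(N|\theta|^3)\Bigr).
$$
On the other hand, the identity $|\langle p,z\rangle|^2=1-4\sum_{i<j}p_ip_j\sin^2(\theta_{ij}/2)$ shows that the modulus of the left-hand side is at most $\exp(-c\sigma^2|\theta|^2)$ on the whole cube. After rescaling $\theta$ by $\sigma$, dominated convergence gives
$$
\NC_{d,k}\sim\frac{d^N}{k!\,(2\pi)^{k-1}\sigma^{k^2-1}}\int_{\R^{k-1}}\exp\Bigl(-\frac1{2k}\sum_{i<j}\theta_{ij}^2\Bigr)\prod_{i<j}\theta_{ij}^2\;d\theta_1\cdots d\theta_{k-1}.
$$
Now we use the classical evaluation $\int_{\R^k}e^{-|\theta|^2/2}\prod_{i<j}\theta_{ij}^2\,d\theta=(2\pi)^{k/2}\prod_{j=1}^kj!$, see \cite{Meh04}. Since $k|\theta|^2=\sum_{i<j}\theta_{ij}^2+(\sum_j\theta_j)^2$, integration in the direction $(1,\dots,1)$ shows that it equals $\sqrt{2\pi/k}$ times the integral above. The asymptotic formula follows. It implies $\log\NC_{d,k}=N\log d+O(\log d)$, and hence the conjecture. \qed

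\section{Real Schur polynomials and an expression for \texorpdfstring{$\Ne_{d,2r}$}{the signed count}}\label{sec:schur}

From now on, $k=2r$, $d$ is odd and $n=N/2$. We summarize what we need from \cite[Section 3]{FK15}. Modulo torsion, a characteristic class of oriented $2r$-plane bundles is determined by its restriction to the maximal torus, which is a polynomial in $x_1,\dots,x_r$. Let $\Delta(x)=\prod_{i<j}(x_i^2-x_j^2)$. A basis of the polynomials that occur is given by the \emph{real Schur polynomials}
$$
S_\lambda(x)=\frac{\det_{1\le i,j\le r}\bigl(x_i^{\lambda_j+2(r-j)}\bigr)}{\Delta(x)},
$$
where all parts of $\lambda$ have the same parity. They are orthonormal with respect to $\frac1{r!}|\Delta(x)|^2dx$ on $T^r$. If such a polynomial $h$ is homogeneous of degree $rl$, then its class takes the value
\begin{equation}\label{evaluation}
\pm\frac2{r!}\int_{T^r}\frac{h(x)}{(x_1\cdots x_r)^l}\,|\Delta(x)|^2\,dx
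\end{equation}
on the Grassmannian of oriented $2r$-planes in $\R^{2r+l}$.

The weights of the $d$-th symmetric power of $\R^{2r}$ are the differences $a=b-b'$, where $(b,b')$ ranges over the vectors of $2r$ non-negative integers with sum $d$. Thus $a\in\Z^r$ is a weight if and only if $|a|:=\sum_j|a_j|$ is odd and at most $d$, and its multiplicity is
$$
\mu(a)=\binom{(d-|a|)/2+r-1}{r-1}\le Cd^{r-1}.
$$
Let $\Omega$ contain one weight from each pair $\pm a$. Up to sign, the Euler class is the following polynomial of degree $n$, whose expansion defines the integers $\chi_d(\lambda)$:
\begin{equation}\label{expansion}
g(x):=\prod_{a\in\Omega}\langle a,x\rangle^{\mu(a)}=\sum_\lambda\chi_d(\lambda)S_\lambda(x).
\end{equation}
If $N=2rm$, then $\Ne_{d,2r}$ is half of the absolute value of the Euler number on the oriented Grassmannian. Hence
\begin{equation}\label{realint}
\Ne_{d,2r}=\frac1{r!}\left|\int_{T^r}F(x)|\Delta(x)|^2\,dx\right|,\qquad\text{where }F(x)=\frac{g(x)}{(x_1\cdots x_r)^m}.
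\end{equation}
The function $F$ has real coefficients and is homogeneous of degree $0$.

\begin{lemma}\label{invariant}
The function $F$ is invariant under all signed permutations of $x_1,\dots,x_r$.
\end{lemma}

\begin{proof}
Signed permutations preserve $g$ up to sign, so a reflection multiplies $g$ by $(-1)^h$, where $h$ is the order of vanishing of $g$ on the mirror. For a transposition we have $h=0$, because $|a|$ is odd for all weights. For a sign change and $d=2e+1$, we have $h=\sum_{i=0}^e\binom{i+r-1}{r-1}=\binom{e+r}{r}$. This has the same parity as $\binom{2e+2r}{2r}=dm$, and thus as $m$.
\end{proof}

\section{The limiting potential is maximal at the regular polygons}\label{sec:potential}

Let $\xi_d$ be the random vector that equals $a/d$ with probability $\mu(a)/N$. Let $\xi=b-b'$, where now $(b,b')$ is uniformly distributed on the simplex of non-negative real vectors with sum $1$. Note that $\xi$ has a bounded density, supported on $\{|y|\le1\}$. Comparing a Riemann sum over the simplex with its integral, we see that
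\begin{equation}\label{riemann}
|\E h(\xi_d)-\E h(\xi)|\le\frac Cd\bigl(\sup|h|+\operatorname{Lip}h\bigr)
\end{equation}
for every Lipschitz function $h$ on $\{|y|\le1\}$. For $x\in(\C^*)^r$, we define
$$
\Psi(x)=\E\log|\langle\xi,x\rangle|\qquad\text{and}\qquad\Phi(x)=\Psi(x)-\frac1r\sum_{j=1}^r\log|x_j|.
$$
Both functions are plurisubharmonic, in particular upper semicontinuous. Moreover, $\Phi$ is invariant under scaling, complex conjugation and signed permutations. In the next lemma and later on, $\E'$ indicates that the terms with $Z=0$ are omitted from the expectation.

\begin{lemma}\label{compare}
Let $Z=\langle\xi_d,x\rangle$. Uniformly for $x$ in a compact subset of $(\C^*)^r$,
\begin{align}
\frac1n\log|g(x)|&=\log d+\E\log|Z|\le\log d+\Psi(x)+Cd^{-1/3},\label{upper}\\
\E'\log|Z|&\ge\Psi(x)-Cd^{-1/3}\bigl(1+\E'|Z|^{-1/2}\bigr).\label{lower}
\end{align}
\end{lemma}

\begin{proof}
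Let $\eta=d^{-2/3}$ and $h(y)=\log(|\langle y,x\rangle|+\eta)$. For $z\ne0$, we have
$$
0\le\log(|z|+\eta)-\log|z|\le(\eta/|z|)^{1/2}.
$$
As $\E|\langle\xi,x\rangle|^{-1/2}\le C$, this gives $\E h(\xi)=\Psi(x)+O(d^{-1/3})$. By \eqref{riemann}, the same is true for $\E h(\xi_d)$, and \eqref{upper} follows. For \eqref{lower}, apply the displayed inequality to $Z$, and note that $h$ is negative where $Z=0$.
\end{proof}

We call $x\in T^r$ \emph{regular} if $x_1^2,\dots,x_r^2$ are the vertices of a regular $r$-gon. Up to scaling, the regular points form a single orbit under signed permutations.

\begin{proposition}\label{maximum}
Let $r\ge3$.
\begin{enumerate}
\item We have $\Phi=\kappa_r$ at the regular points. If $x\in T^r$ has distance $\delta$ from the set of regular points, then $\Phi(x)\le\kappa_r-c\delta^2$.
\item The function $\Phi$ is of class $C^3$ near each regular point, and its differential vanishes there.
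\end{enumerate}
\end{proposition}

\begin{proof}
We first derive an integral formula for $\Psi$. Let $\mathcal E_1,\dots,\mathcal E_{2r}$ be independent standard exponential variables with sum $S$. Then $(\mathcal E_j/S)_j$ is uniform on the simplex, and $\E\log S=h_r-\gamma$, where $h_r=\sum_{j=1}^{2r-1}1/j$ and $\gamma$ is Euler's constant. So we may assume $S\xi_j=\mathcal E_j-\mathcal E_{r+j}$. For $y\in\R^r$, the variable $S\langle\xi,y\rangle$ has the characteristic function $t\mapsto\prod_j(1+t^2y_j^2)^{-1}$. It is therefore distributed as $(2\sum_j\mathcal E_jy_j^2)^{1/2}$ times an independent standard Gaussian. By Frullani's integral,
$$
\Lambda(y):=\E\log\sum_{j=1}^r\mathcal E_jy_j^2=\int_0^\infty\Bigl(e^{-t}-\prod_{j=1}^r\frac1{1+ty_j^2}\Bigr)\frac{dt}t.
$$
The mean of $\log|\re(e^{-i\phi}z)|$ over $\phi$ is $\log|z|-\log2$. Hence
\begin{equation}\label{psiformula}
\Psi(x)=\gamma_0-h_r+\frac1{4\pi}\int_0^{2\pi}\Lambda\bigl(\re(e^{-i\phi}x)\bigr)\,d\phi,
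\end{equation}
with a constant $\gamma_0$ that does not depend on $r$. This constant can be eliminated by subtracting the case $r=1$, $x=1$, in which $\Psi=-1=-h_1$.

Now let $x\in T^r$, and substitute $t=4\rho/(1-\rho)^2$. Then $1+t\cos^2\psi=|1+\rho e^{2i\psi}|^2/(1-\rho)^2$, and we obtain
\begin{equation}\label{phiformula}
\Phi(x)=-h_r+\frac12\int_0^1\Bigl(1-(1+\rho)(1-\rho)^{2r-1}\|1/P\|^2\Bigr)\frac{d\rho}\rho .
\end{equation}
Here $P(u)=\prod_j(1+\rho x_j^2u)=\sum_{j=0}^rp_ju^j$, and the norm is that of $L^2$ on the unit circle, with the normalized measure.

We estimate this norm by one step of the Szeg\H{o} recursion, as is standard for Bernstein--Szeg\H{o} measures \cite{Sim05}. Let $P^*(u)=\sum_j\overline{p_{r-j}}\,u^j$ and $L=1-p_rP^*/P$. The quotient $P^*/P$ is holomorphic on the closed disc, has modulus $1$ on the circle and takes the value $\overline{p_r}$ at $0$. Thus $\|L\|^2=1-\rho^{2r}$. Since all zeros of $P^*$ lie in the open disc, $1/P^*$ has mean $0$ on the circle, and so the inner product of $1/P$ and $L$ is $1$. It follows that
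$$
\|1/P\|^2-\frac1{1-\rho^{2r}}=\Bigl\|\frac1P-\frac L{1-\rho^{2r}}\Bigr\|^2=\frac1{(1-\rho^{2r})^2}\Bigl\|\frac1P\sum_{j=1}^{r-1}(p_j-p_r\overline{p_{r-j}})u^j\Bigr\|^2.
$$
The right-hand side vanishes if $p_1=\dots=p_{r-1}=0$, and it is always at least $4^{-r}(1-\rho^r)^2\sum_{j=1}^{r-1}|p_j|^2$. We have $p_j=\rho^je_j$, where $e_j$ is the $j$-th elementary symmetric function of $x_1^2,\dots,x_r^2$. By \eqref{phiformula}, we conclude that $\Phi=\kappa_r$ at regular points and that
$$
\Phi(x)\le\kappa_r-c\sum_{j=1}^{r-1}|e_j|^2.
$$
The sum vanishes precisely at the regular points. Near these, $e_1,\dots,e_r$ are local coordinates on $\C^r$, so that the sum is at least $c\delta^2$. This proves the first part.

As for the second part, a partial derivative of $\prod_j(1+ty_j^2)^{-1}$ of order $p$ with respect to $y$ is bounded by $Ct^{p/2}\prod_j(1+ty_j^2)^{-1}$. Hence $\Lambda$ is of class $C^3$ wherever at least two of the $y_j$ are non-zero. If $x$ is close to a regular point, then at most one coordinate of $\re(e^{-i\phi}x)$ vanishes for any $\phi$. So \eqref{psiformula} shows that $\Phi$ is of class $C^3$. At the regular point $x=(e^{i\pi j/r})_{1\le j\le r}$, the derivatives along $T^r$ vanish by the first part. The derivatives with respect to the $\log|x_j|$ are all equal, because $(x_2,\dots,x_r,-x_1)=e^{i\pi/r}x$. Their sum is $0$ by invariance under scaling, so they vanish too.
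\end{proof}

Together with \eqref{realint} and \eqref{upper}, this yields for all $r\ge3$ that
\begin{equation}\label{easybound}
\Ne_{d,2r}\le d^ne^{n(\kappa_r+o(1))}.
\end{equation}

\section{The integrand near a regular polygon}\label{sec:local}

In this and the next two sections, we assume $r\in\{3,4\}$ and $N=2rm$. We regard $F$ and $\Phi$ as functions on $\C\mathrm P^{r-1}$, and we let $\T$ denote the image of $T^r$. Near a regular point, we use the coordinates given by
$$
x=X+vX^*+wY,
$$
where
\begin{align*}
r=3:\quad&X=(1,\omega,\omega^2),&&X^*=(1,\omega^2,\omega),&&Y=(-1,-1,-1),\\
r=4:\quad&X=(1,i,\zeta,i\zeta),&&X^*=(1,-i,\zeta^{-1},-i\zeta^{-1}),&&Y=(-1,i,\zeta^{-1},-i\zeta^{-1}),
\end{align*}
with $\omega=e^{2\pi i/3}$ and $\zeta=e^{i(\pi/4+s)}$. So the coordinates are $(v,w,s)$ if $r=4$, while $s$ is to be ignored if $r=3$. For real $s$, we have $X\in T^r$ and $X^*=\overline X$. The reason for this choice is that $\langle a,X+v\overline X\rangle\ne0$ whenever $a$ is real, $\langle a,X\rangle\ne0$ and $|v|<1$.

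At the origin, the differential of $(\log x_1,\dots,\log x_r)$ is
$$
(v\omega^j-w\omega^{-j})_{0\le j\le2}\qquad\text{and}\qquad\bigl(v-w,\;w-v,\;is-i(v+w),\;is+i(v+w)\bigr),
$$
respectively. This shows that we do have local coordinates, and that the tangent space of $\T$ at the origin is $\{w=\overline v,\ s\in\R\}$. The signed permutations $(x_2,x_3,x_1)$ and $(x_3,x_4,x_2,-x_1)$ act by
\begin{equation}\label{symmetry}
(v,w)\mapsto(\omega v,\omega^{-1}w)\qquad\text{and}\qquad(v,w,s)\mapsto(\zeta^{-2}v,-\zeta^{-2}w,-s),
\end{equation}
respectively. The square of the second map is $(v,w,s)\mapsto(-v,-w,s)$.

From now on, we write $Z=\langle\xi_d,X\rangle$. We need to know that $Z$ is rarely small.

\begin{lemma}\label{small}
Let $s$ be real. If $Z\ne0$, then $|Z|\ge d^{2-r}$, and if $r=4$, then $Z$ is never $0$. Moreover,
$$
\Pb(0<|Z|\le\eta)\le C\eta^2
$$
for all $\eta>0$, uniformly in $s$. In particular, $\E'|Z|^{-1}\le C$ and $\E'|Z|^{-2}\le C\log d$.
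\end{lemma}

\begin{proof}
We have $\mu(a)/N\le Cd^{-r}$. So for the probability estimate it suffices to show that at most $Cd^{r-2}R^2$ weights satisfy $0<|\langle a,X\rangle|\le R$. If $r=3$, then $\langle a,X\rangle\in\Z[\omega]$. There are at most $CR^2$ non-zero elements of $\Z[\omega]$ of modulus at most $R$, and each is attained by $O(d)$ weights.

If $r=4$, then $\langle a,X\rangle=\beta+\beta'\zeta$ with $\beta=a_1+ia_2$ and $\beta'=a_3+ia_4$. Since $|a|$ is odd, so is $|\beta|^2-|\beta'|^2$, and therefore
\begin{equation}\label{liouville}
|\beta+\beta'\zeta|\ge\bigl||\beta|-|\beta'|\bigr|\ge\frac1{|\beta|+|\beta'|}\ge\frac1d.
\end{equation}
Consider the convex body $\{(\beta,\beta')\in\C^2:|\beta|+|\beta'|\le d,\ |\beta+\beta'\zeta|\le R\}$. It is invariant under multiplication by $i$, and its volume is at most $\pi^2d^2R^2$. If its lattice points span $\C^2$ over $\C$, then they also span it over $\R$. In this case their number is at most $4!\operatorname{vol}+4\le120\operatorname{vol}$, by Blichfeldt's inequality \cite{Bli21}.

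Otherwise, all its lattice points are multiples $\nu\cdot(\beta_0,\beta_0')$ of one vector in $\Z[i]^2$, with $\nu\in\Z[i]$. If one of them is a weight, then $|\beta_0|^2-|\beta_0'|^2$ is odd. With $l=|\beta_0|+|\beta_0'|$, we then have $|\nu|\le d/l$, and $|\nu|\le Rl$ as in \eqref{liouville}. Hence $1\le|\nu|^2\le dR$ for each weight, and there are at most $CdR\le Cd^2R^2$ of them.

The bounds for the moments follow by a dyadic decomposition.
\end{proof}

If $r=3$, then the weights with $\langle a,X\rangle=0$ are the vectors $\pm(j,j,j)$, and they contribute the factors $\mp3jw$ to $F$. We may thus write
$$
F=w^MF_1,\qquad\text{where } M=\sum_{j\text{ odd},\ 0<3j\le d}\mu(j,j,j)\asymp d^3,
$$
and $F_1$ does not vanish at the origin. If $r=4$, we set $M=0$ and $F_1=F$. In both cases, $F_1$ is invariant under \eqref{symmetry}: for $r=3$ it is multiplied by a constant, and this constant is $1$ as $F_1(0,0)\neq0$. For real $s$ and $|v|\le1/2$, define
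\begin{align*}
H_d(v,s)&=\E'\log\bigl(1+v\overline Z/Z\bigr)-\frac1r\sum_{j=1}^r\log\bigl(1+v\overline{X_j}/X_j\bigr),\\
G_d(v,s)&=\E'\frac{\langle\xi_d,Y\rangle}{Z+v\overline Z}-\frac1r\sum_{j=1}^r\frac{Y_j}{X_j+v\overline{X_j}}.
\end{align*}
Let $H$ and $G$ be defined in the same way with $\xi$ in place of $\xi_d$. All four functions are holomorphic in $v$.

\begin{lemma}\label{expand}
Let $s$ be real, $|v|\le1/2$ and $|w|\le1/4$.
\begin{enumerate}
\item The functions $H$ and $G$ are continuous, and $H_d\to H$ and $G_d\to G$ uniformly.
\item We have
$$
F_1(v,w,s)=F_1(0,0,s)\exp\bigl(n(H_d+wG_d+R_d)\bigr),
$$
where $\re R_d\le C|w|^2\log d$. (At the zeros of $F_1$, we set $\re R_d=-\infty$.) For $|w|\le d^{2-r}/4$, the remainder $R_d$ is holomorphic in $(v,w)$, and $|R_d|\le C|w|^2\log d$.
\end{enumerate}
\end{lemma}

\begin{proof}
The real and imaginary parts of $X$ are orthogonal and of equal length, so that $\Pb(|\langle\xi,X\rangle|\le\eta)\le C\eta^2$. The functions under $\E'$ are bounded by $C/|Z|$. If we multiply them by a Lipschitz cutoff that vanishes for $|Z|\le\eta$ and equals $1$ for $|Z|\ge2\eta$, then the expectations change by $O(\eta)$. This is true for $\xi$ as well as for $\xi_d$, by Lemma~\ref{small}. Now \eqref{riemann} implies the first part.

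For the second part, observe that if $Z\ne0$, then
$$
\langle\xi_d,x\rangle=Z\bigl(1+v\overline Z/Z\bigr)(1+wz),\qquad\text{where } z=\frac{\langle\xi_d,Y\rangle}{Z+v\overline Z}\ \text{ and }\ |z|\le\frac2{|Z|}.
$$
As $m/n=1/r$, we obtain $R_d=\E'[\log(1+wz)-wz]+O(|w|^2)$, where the last term is holomorphic and comes from the denominator of $F$. For every complex number $y$,
\begin{equation}\label{logineq}
\log|1+y|-\re y\le\min\bigl(|y|^2/2,\,2|y|\bigr)\le|y|^{3/2},
\end{equation}
and $|\log(1+y)-y|\le|y|^2$ if $|y|\le1/2$. Both assertions on $R_d$ now follow from Lemma~\ref{small}.
\end{proof}

\begin{lemma}\label{hessian}
Let $A=-\partial_vG(0,0)$. Near the origin,
$$
\Phi=\kappa_r-\re(Avw)+A_0|w|^2+q(s)+O\bigl((|v|+|w|+|s|)^3\bigr),
$$
where $\re A>A_0\ge0$, and $q$ is a real quadratic form on $\C$ that is negative on $\R\setminus\{0\}$. If $r=3$, then $A$ is real.
\end{lemma}

\begin{proof}
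By Proposition~\ref{maximum}, $\Phi$ has a Taylor expansion without linear terms. Its quadratic part is invariant under the linearization of \eqref{symmetry}, which is $(v,w,s)\mapsto(-iv,iw,-s)$ if $r=4$. Hence it has the form
$$
-\re(A'vw)+A_0|w|^2+A_1|v|^2+q(s).
$$
The function $\Phi(v,0,0)=\kappa_r+\re H(v,0)$ is harmonic and $\Phi(0,w,0)$ is subharmonic. Thus $A_1=0$ and $A_0\ge0$. The factorization in the previous proof, applied to $\xi$, together with \eqref{logineq} gives
$$
\Phi(v,w,0)\le\Phi(v,0,0)+\re\bigl(wG(v,0)\bigr)+C|w|^{3/2}.
$$
Since $\Phi$ is differentiable and equality holds for $w=0$, it follows that $2\partial_w\Phi(v,0,0)=G(v,0)$. So $A'=A$. By Proposition~\ref{maximum}, the quadratic part is negative definite on the tangent space of $\T$. This means that $\re A>A_0$ and that $q$ is negative on $\R\setminus\{0\}$. Finally, if $r=3$, then complex conjugation followed by the exchange of $x_2$ and $x_3$ acts as $(v,w)\mapsto(\overline v,\overline w)$. Hence $A$ is real.
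\end{proof}

\section{How to choose the contour}\label{sec:contour}

On $\T$, we have $|w|\approx|v|$, and then the factor $\log d$ in Lemma~\ref{expand} renders the estimate useless. We therefore pass to a contour on which $w$ is much smaller than $v$. The integral in \eqref{realint} is a constant multiple of the integral of $F\,\Xi$ over $\T$, where
$$
\Xi=\prod_{i\ne j}\bigl(1-x_i^2/x_j^2\bigr)\bigwedge_{j=1}^{r-1}d\log(x_j/x_r).
$$
In our coordinates, $\Xi=J\,dv\wedge dw\wedge ds$, where $J$ is holomorphic near the origin and $J(0)\ne0$. Let $\eps=(\log d)^{-3}$, and for $0<\alpha\le1$ let
$$
\Gamma_\alpha=\{(v,\alpha\overline v,s):|v|\le\eps,\ -\eps\le s\le\eps\}.
$$

\begin{proposition}\label{contour}
There are positive constants $K_0$ and $c_0$ such that, uniformly for $K_0\eps\le\alpha\le1$,
$$
\Ne_{d,2r}=c_0\left|\int_{\Gamma_\alpha}F\,\Xi\right|+O\bigl(d^ne^{n(\kappa_r-\eps^3/2)}\bigr).
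$$
\end{proposition}

\begin{proof}
Note that $d^{-1/3}=o(\eps^3)$. By \eqref{upper}, any chain of bounded volume that stays in a fixed compact set, and on which $\Phi\le\kappa_r-\eps^3$, can be absorbed in the error term.

Near the origin, $\T$ is parametrized by a smooth map of the form $(v,s)\mapsto(v,\overline v,s)+O(|v|^2+s^2)$, with $v\in\C$ and $s\in\R$. Let $U$ be the image of the set $\{|v|\le\eps,\ |s|\le\eps\}$. We move $U$ to each of the other regular points of $\T$ by a signed permutation. By Lemma~\ref{invariant}, all these copies contribute the same amount to \eqref{realint}. On the rest of $\T$, we have $\Phi\le\kappa_r-c\eps^2$ by Proposition~\ref{maximum}.

Next we deform $U$ linearly into $\Gamma_1$, and then $\Gamma_1$ into $\Gamma_\alpha$ through the chains $\Gamma_{\alpha'}$ with $\alpha\le\alpha'\le1$. The form $F\,\Xi$ is holomorphic of top degree, hence closed. By Stokes' theorem, the integral changes only by the integral over the chain that is swept out by the boundary. Each point of this chain is within $O(\eps^2)$ of a point $(v,\alpha'\overline v,s)$ with $s$ real and $\max(|v|,|s|)=\eps$. There, Lemma~\ref{hessian} gives
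$$
\Phi-\kappa_r\le-(\re A-A_0)\alpha'|v|^2-cs^2+C\eps^3\le-c\alpha\eps^2+C\eps^3 .
$$
This is at most $-\eps^3$ if $K_0$ is large enough.
\end{proof}

\section{Proof of Theorem \texorpdfstring{\ref{real}}{1.3}}\label{sec:real}

In view of \eqref{easybound} and Proposition~\ref{contour}, it suffices to show that
\begin{equation}\label{goal}
\left|\int_{\Gamma_\alpha}F\,\Xi\right|\ge d^ne^{n(\kappa_r-Cd^{-1/3})}
\end{equation}
for large $d$ and some admissible $\alpha$. By Lemma~\ref{expand}, the functions $H_d$ and $G_d$ are uniformly bounded. So the remainders of their Taylor expansions in $v$ are uniform in $d$ and $s$. We start with $7$-planes, where we reduce the integral to one whose integrand has constant sign.

\begin{lemma}\label{four}
If $r=4$, then \eqref{goal} holds for $\alpha=(\log d)^{-2}$.
\end{lemma}

\begin{proof}
By the square of \eqref{symmetry}, $H_d$ is even and $G_d$ is odd in $v$. The coefficient of $v^2$ in $H_d$ is
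$$
b_d(s)=-\frac12\E\bigl(\overline Z/Z\bigr)^2+\frac18\sum_{j=1}^4\bigl(\overline{X_j}/X_j\bigr)^2.
$$
We have $b_d(0)=0$ by \eqref{symmetry}, and $|b_d'(s)|\le C(1+\E|Z|^{-1})\le C$. Consequently, on $\Gamma_\alpha$,
$$
H_d=O(\eps|v|^2),\qquad wG_d=-(A+o(1))\alpha|v|^2,\qquad\re R_d\le C\alpha^2|v|^2\log d.
$$
Note that $\eps=o(\alpha)$ and $\alpha\log d=o(1)$. With $v=V/\sqrt{n\alpha}$, we therefore have
$$
\left|\frac{F(v,\alpha\overline v,s)}{F(0,0,s)}\right|\le e^{-\re A\,|V|^2/2}
$$
on all of $\Gamma_\alpha$. For bounded $V$, we have $|w|=O(d^{-7/2})$, so that the two-sided estimate for $R_d$ applies. Thus the quotient tends to $e^{-A|V|^2}$, uniformly for $|s|\le\eps$. By dominated convergence, the integral over $v$ for fixed $s$ is
$$
\alpha\int_{|v|\le\eps}FJ\,dv\wedge d\overline v=\frac{-2\pi i\,J(0)}{nA}\,F(0,0,s)\,(1+o(1)),
$$
again uniformly in $s$.

Now $F(0,0,s)=F(1,i,\zeta,i\zeta)$ is real, since $\overline X$ is a signed permutation of $\zeta^{-1}X$. It does not vanish, by Lemma~\ref{small}, and so it has constant sign. (The same phenomenon occurs for the integral that counts $3$-planes in \cite{FK15}.) It follows that
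$$
\left|\int_{\Gamma_\alpha}F\,\Xi\right|\ge\frac cn\int_{-\eps}^{\eps}|F(0,0,s)|\,ds.
$$
For $|s|\le1/d$, we have $\frac1n\log|F(0,0,s)|\ge\log d+\kappa_4-Cd^{-1/3}$, by \eqref{lower}, Lemma~\ref{small} and Lemma~\ref{hessian}. This proves \eqref{goal}.
\end{proof}

For $5$-planes, the factor $w^M$ pushes the saddle point away from the origin. Fortunately, it stays within the region $|w|\le1/(4d)$, where $F_1$ has no zeros.

\begin{lemma}\label{three}
If $r=3$ and $K\ge K_0$ is a sufficiently large constant, then \eqref{goal} holds for $\alpha=K\eps$.
\end{lemma}

\begin{proof}
By \eqref{symmetry}, $H_d(v)$ and $G_d(v)/v$ are power series in $v^3$. Hence, uniformly for $|v|\le\eps$,
\begin{equation}\label{cubic}
H_d(v)=-(B+o(1))v^3,\qquad G_d(v)=-(A+o(1))v,
\end{equation}
where $-B$ is the coefficient of $v^3$ in $H$. With $Z_\infty=\langle\xi,X\rangle$, we have
$$
B=\frac13\Bigl(1-\E\bigl(\overline{Z_\infty}/Z_\infty\bigr)^3\Bigr).
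$$
The expectation is real, since exchanging $\xi_2$ and $\xi_3$ conjugates $Z_\infty$. It is less than $1$, since $Z_\infty$ has a density. Thus $B>0$, and also $A>0$ by Lemma~\ref{hessian}.

Let $\delta=(M/n)^{1/3}\asymp d^{-2/3}$ and $V_0=(3B)^{-1/3}$. We introduce new variables $V$ and $\Theta$ by
$$
v=\delta V,\qquad vw=\delta^3\Theta,\qquad\text{so that}\quad dv\wedge dw=\delta^3\,\frac{dV}V\wedge d\Theta.
$$
The boundary of $\Gamma_\alpha$ is the circle $\{|v|=\eps,\ vw=K\eps^3\}$. This circle also bounds the union of the surface
$$
\Sigma=\bigl\{0\le\Theta\le K(\eps/\delta)^3,\quad|V|=\max\bigl(V_0,(\Theta/K)^{1/3}\bigr)\bigr\}
$$
and the disc $\{|V|\le V_0,\ w=0\}$, on which $F\,\Xi$ vanishes. All these chains lie in a ball in which $F\,\Xi$ is holomorphic, so we may integrate over $\Sigma$ instead of $\Gamma_\alpha$.

By Lemma~\ref{expand}, we have $F=F_1(0,0)\,\delta^{2M}e^{M\varphi_d}$ with
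$$
\varphi_d=\log(\Theta/V)+\delta^{-3}(H_d+wG_d+R_d).
$$
We compare this with
$$
\varphi=\log(\Theta/V)-A\Theta-BV^3.
$$
On compact subsets of $\{V\ne0,\ \Theta\ne0\}$, we have $|w|=O(d^{-4/3})$, and thus $\delta^{-3}|R_d|=O(\delta\log d)$. Together with \eqref{cubic}, this shows that $\varphi_d-\varphi$ is holomorphic there and tends to $0$ uniformly. On $\Sigma$, we have $|w|\le K|v|^2$, and thus $\delta^{-3}|w|^2\log d\le K\Theta\eps\log d=o(\Theta)$. Therefore, uniformly on all of $\Sigma$,
\begin{equation}\label{tail}
\re\varphi_d\le\re\varphi+o\bigl(\Theta+|V|^3\bigr).
\end{equation}

Assume $KV_0^3>1/A$. On the cylinder $|V|=V_0$, $0<\Theta\le KV_0^3$, the function $\re\varphi$ attains its maximum $\varphi_0$ precisely at the three points with $\Theta=1/A$ and $V^3=-V_0^3$. These are critical points of $\varphi$. In the coordinates $\Theta$ and $\psi=-i\log(V/V_0)$, the Hessian of $\varphi$ at these points is $\operatorname{diag}(-A^2,-3)$. On the remaining part of $\Sigma$, we have $\Theta\ge KV_0^3$ and $|V|^3=\Theta/K$. If $K$ is large, then \eqref{tail} gives there
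$$
\re\varphi_d\le\log(\Theta/V_0)-A\Theta/2\le\varphi_0-1.
$$
Consequently, $\re\varphi_d\le\varphi_0-c$ on $\Sigma$ outside of three small fixed neighborhoods of the critical points. We choose these neighborhoods so that they are permuted by \eqref{symmetry}. This map preserves $F\,\Xi$ and the orientation of $\Sigma$, and so their contributions are equal.

Let $p$ be one of the critical points. As it is non-degenerate, $\varphi_d$ has a critical point $p_d$ with $p_d\to p$. We translate the neighborhood of $p$ by $p_d-p$ in the coordinates $(\Theta,\psi)$. During the translation, its boundary stays in a region where $\re\varphi_d\le\varphi_0-c$. On the translated neighborhood, we have $\re\varphi_d\le\re\varphi_d(p_d)-c|(\Theta,\psi)-p_d|^2$, because the Hessians converge uniformly. Now Laplace's method applies. Since $\re\varphi_d(p_d)\to\varphi_0$ and $M\asymp d^3$, all other contributions are exponentially smaller, and we obtain
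$$
\left|\int_{\Gamma_\alpha}F\,\Xi\right|\sim\frac{6\pi|J(0)|}{\sqrt3\,A}\,|F_1(0,0)|\,\frac{\delta^{2M+3}}M\,e^{M\re\varphi_d(p_d)}=|F_1(0,0)|\,e^{O(d^3\log d)}.
$$
Finally, \eqref{lower} and Lemma~\ref{small} imply
$$
\log|F_1(0,0)|\ge(n-M)\log d+n\,\E'\log|Z|\ge n\bigl(\log d+\kappa_3-Cd^{-1/3}\bigr)-M\log d.
$$
As $n\asymp d^5$, this proves \eqref{goal}.
\end{proof}

The two lemmas establish the formula for $\log\Ne_{d,k}$. The last assertion of Theorem~\ref{real} then follows from Theorem~\ref{complex}. \qed

\section{Proof of Theorem \texorpdfstring{\ref{general}}{1.4}}\label{sec:general}

Here $r\ge3$ is arbitrary, and no divisibility of $N$ is assumed. We choose $\lambda=\lambda(d)$ such that $|\chi_d(\lambda)|$ is maximal. By \eqref{expansion}, $\chi_d(\lambda)$ is the coefficient of $\prod_jx_j^{\lambda_j+2(r-j)}$ in $g\Delta$. So \eqref{upper} and Proposition~\ref{maximum} give $|\chi_d(\lambda)|\le d^ne^{n(\kappa_r+o(1))}$.

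For the opposite inequality, let $y\in\R^r\setminus\{0\}$. Integrating first over a variable $x_j$ for which $|y_j|$ is maximal, we see that $\int_{T^r}|\langle y,x\rangle|^{-1/2}dx\le C|y|^{-1/2}$. Moreover, $\Pb(|\xi_d|\le\eta)\le C\eta^r$, and thus
$$
\int_{T^r}\E|\langle\xi_d,x\rangle|^{-1/2}\,dx\le C.
$$
It follows that each fixed neighborhood of a regular point in $T^r$ contains points $x=x(d)$ for which $\E|\langle\xi_d,x\rangle|^{-1/2}$ remains bounded. Near a regular point, $\Phi$ is continuous and $\Delta$ does not vanish. Hence \eqref{lower} implies $\max_{T^r}|g\Delta|\ge d^ne^{n(\kappa_r-o(1))}$. The number of terms of $g\Delta$ is polynomial in $d$, and so
\begin{equation}\label{largest}
\log|\chi_d(\lambda)|=n\bigl(\log d+\kappa_r+o(1)\bigr).
\end{equation}

Next we show that $\lambda$ is almost a rectangle. Fix $\eta>0$. If $t>0$ is small enough, then
$$
\Phi(e^tx_1,x_2,\dots,x_{r-1},e^{-t}x_r)\le\kappa_r+\eta t\qquad\text{for all }x\in T^r.
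$$
Indeed, this holds in a neighborhood of the regular points, because $\Phi\le\kappa_r$ on $T^r$ and the differential of $\Phi$ is small there. On the complement of this neighborhood, it holds by upper semicontinuity and compactness. We apply Cauchy's inequality on the shifted torus, where $\Psi=\Phi$. Using \eqref{upper}, we obtain
$$
|\chi_d(\lambda)|\,e^{t(\lambda_1-\lambda_r)}\le d^ne^{n(\kappa_r+\eta t+o(1))}.
$$
Comparison with \eqref{largest} shows that $\limsup(\lambda_1-\lambda_r)/n\le\eta$. As $\eta$ is arbitrary, $2r\lambda_1-N=o(N)$.

It remains to deduce the last assertion. Let $l=\lambda_1$ and $\lambda'=(l-\lambda_r,\dots,l-\lambda_1)$. On $T^r$, we have $S_{\lambda'}/(x_1\cdots x_r)^l=\overline{S_\lambda}$. By \eqref{evaluation}, the class of $gS_{\lambda'}$ therefore takes the value $\pm2\chi_d(\lambda)\ne0$ on the Grassmannian of oriented $2r$-planes in $\R^{2r+l}$. In particular, the Euler class does not vanish there, and every section of the symmetric power has a zero. This means that each real form of degree $d$ in $2r+l\sim N/(2r)$ variables vanishes on a $2r$-dimensional subspace. Conversely, a generic form in fewer than $2r+N/(2r)$ variables has no such subspace, even over $\C$, by counting dimensions. \qed

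\section{Some remarks on the case \texorpdfstring{$r\ge5$}{r at least 5}}

By \eqref{easybound}, the upper bound in Theorem~\ref{real} is valid for all $r\ge3$, and by Theorem~\ref{general} it is attained by a coefficient close to the one that we are interested in. This raises the question of whether Theorem~\ref{real} holds for all $r$. We do not know the answer, and for $r\ge5$ we cannot even show that $\Ne_{d,2r}\ne0$ for all large admissible $d$.

Let us indicate where our argument stops. For every $r$, there is a complex line $X+v\overline X$ through a regular point $X$, along which the non-vanishing factors of $g$ remain non-zero for $|v|<1$. It allows us to integrate over two of the $r-1$ variables. Nothing is left if $r=3$, and if $r=4$, the remaining integrand has constant sign. For $r\ge5$, at least two variables remain, and we see no reason for the integrand to have constant sign. To evaluate the integral, one would presumably have to take into account the fine distribution of the small values of $\sum_ja_je^{i\pi j/r}$.

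Finally, Theorem~\ref{real} says nothing about small degrees. Finashin and Kharlamov \cite{FK15} showed that $\Ne_{d,4}>0$ for every odd $d$, and it would be interesting to know whether the same is true for $5$-planes and $7$-planes whenever the count is defined.

\end{document}
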